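# A Casselman–Shalika formula for nilpotent cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of the Frenkel–Gaitsgory–Kazhdan–Vilonen conjecture for the nilpotent cone of a reductive group. Every principal nilpotent pair defines an exponential sum that kills the Springer sheaves of all orbits but one. The proof extends Ngô's paving argument and works with integral and modular coefficients.

## 1. The statement

Let $k=\mathbb F_q$ have characteristic $p$. Let $G$ be a split connected reductive group of rank $r$ over $k$, with split maximal torus $T$, Weyl group $W$ and Lie algebra $\mathfrak g$. We make the standard hypotheses of [Ja]: the derived group is simply connected, $p$ is good, and $\mathfrak g$ has a nondegenerate invariant symmetric form $\langle\,,\rangle$. They hold for $\mathrm{GL}_d$ in every characteristic. Cohomology is always taken over $\bar k$.

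Let $\mathcal N$ be the nilpotent cone, $\mathcal B$ the variety of Borel subgroups, and
$$\pi:\widetilde{\mathcal N}=\{(B,z)\in\mathcal B\times\mathcal N : z\in\operatorname{Lie}B\}\longrightarrow\mathcal N$$
the Springer resolution. For $z\in\mathcal N$, the orbit $\mathcal O_z$ has tangent space $[\mathfrak g,z]$. The fibre $\mathcal B_z$ is equidimensional of dimension $d_z=\frac12(\dim\mathfrak g^z-r)$, and is a single point when $z$ is regular ([Ja]).

Fix a prime $\ell\ne p$. The group $W$ acts on $\mathrm R\pi_*\bar{\mathbb Q}_\ell$, and by [BM]
$$\mathrm R\pi_*\bar{\mathbb Q}_\ell[\dim\mathcal N]=\bigoplus_{\chi\in\operatorname{Irr}W}V_\chi\otimes\mathcal A_\chi .$$
Here $\mathcal A_\chi$ is the perverse intersection complex of an irreducible equivariant local system $\mathcal E_\chi$ on an orbit $\mathcal O_\chi$. The Green function of $w\in W$ is
$$Q_w(z)=\sum_i(-1)^i\operatorname{Tr}\big(\mathrm{Fr}\circ w,\mathrm H^i(\mathcal B_z)\big).$$

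Two homomorphisms from the root lattice to $\mathbb Z$ define a bigrading $\mathfrak g=\bigoplus\mathfrak g_{i,j}$. Take $x\in\mathfrak g_{1,0}(k)$ and $y\in\mathfrak g_{0,1}(k)$ with $[x,y]=0$. We call $(x,y)$ *admissible* if

- (A) $\mathfrak g_{0,0}=\operatorname{Lie}T$;
- (B) $[x,\mathfrak g_{i,j}]=\mathfrak g_{i+1,j}$ for all $i\ge0$ and all $j$;
- (C) $[y,\mathfrak g_{0,j}]=\mathfrak g_{0,j+1}$ for all $j\ge0$.

Over $\mathbb C$, Ginzburg proved that every principal nilpotent pair has these properties ([Gi, §1]). The same then holds for its reductions in large characteristic. These pairs are classified in [EP].

Put
$$\mathfrak n=\bigoplus_{j<0}\bigoplus_i\mathfrak g_{i,j},\qquad n=\dim\mathfrak n,\qquad S=x+\mathfrak n\subset\mathcal N,$$
and define $h:S\to\mathbb G_a$ by $h(z)=\langle y,z\rangle$. Let $\psi$ be a nontrivial additive character of $k$, with Artin–Schreier sheaf $\mathcal L_\psi$.

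**Theorem 1.** *If $(x,y)$ is admissible, then for every $w\in W$*
$$\sum_{z\in S(k)}Q_w(z)\,\psi(h(z))=q^{n}\operatorname{Tr}\big(w,\mathrm H^{2d_x}(\mathcal B_x)\big).$$

Thus one Fourier coefficient of the Green functions gives the character of the Springer representation of $x$, with no lower order terms in $q$. The geometric statement is the following.

**Theorem 2.** *Let $(x,y)$ be admissible. If $x\notin\mathcal O_\chi$, then*
$$\mathrm R\Gamma_c(S,\mathcal A_\chi\otimes h^*\mathcal L_\psi)=0.$$
*If $x\in\mathcal O_\chi$, this complex is the stalk $\mathcal E_{\chi,x}$, placed in degree $2n-\dim\mathcal N$.*

Consider first $G=\mathrm{GL}_d$. A partition $\lambda$ of $d$ defines a monomial ideal $I_\lambda\subset k[X,Y]$. Let $x$ and $y$ be multiplication by $X$ and $Y$ on the bigraded space $k[X,Y]/I_\lambda$. Condition (A) is clear. By duality, (B) says that no nonzero $k[X]$-linear endomorphism lowers the $X$-degree. This holds because the module is generated in $X$-degree $0$, and (C) is checked in the same way.

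A point of $S$ is then a successive extension of the modules $k[X]/X^{\lambda_j}$. In Lusztig's dictionary between lattices and nilpotent matrices ([Lu]), Theorem 2 becomes the conjecture of [FGKV] proved by Ngô [Ng].

Ngô–Polo [NP] and Frenkel–Gaitsgory–Vilonen [FGV] extended that theorem to all affine Grassmannians. For modular, motivic and Betti versions, see [BGMRR], [CHS] and [Sa]. Outside type $A$, nilpotent cones are a different setting. There the case $x=0$ of Theorem 1 is the classical Gelfand–Graev identity (cf. [DL, §10]). Sums without the translation by $x$ appear in Kawanaka's theory [Ka]. Ginzburg [Gi] attached a representation of $W$ to each principal pair by generalizing Young symmetrizers, and Theorem 2 is a sheaf-theoretic counterpart of his construction.

For an example outside type $A$, take $G=\mathrm{Spin}(2m+1)$ with $m\ge2$. Give the vector representation a basis $v_{1-m},\dots,v_{m-1},u,u'$, of bidegrees $(i,0)$, $(1-m,1)$ and $(m-1,-1)$ respectively. The quadratic form pairs opposite bidegrees. Let $x$ shift the $v_i$ and kill $u,u'$, and let $y=u\wedge v_{m-1}$.

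The centralizer of $x$ is spanned by the odd powers of $x$ and by $u\wedge u'$, $u\wedge v_{m-1}$, $u'\wedge v_{m-1}$. All of these have first degree $\ge0$, which gives (B) by duality. Conditions (A) and (C) are immediate. The resulting sum isolates the subregular orbit.

Both theorems follow from a statement with general coefficients. Let $\Lambda$ be $\bar{\mathbb Q}_\ell$, or the ring of integers or residue field of a finite extension of $\mathbb Q_\ell$ containing the values of $\psi$.

**Theorem 3.** *Let $(x,y)$ be admissible and let $\mathcal F$ be a direct summand of $\mathrm R\pi_*\Lambda$. There is an isomorphism, natural in $\mathcal F$,*
$$\mathrm R\Gamma_c(S,\mathcal F\otimes h^*\mathcal L_\psi)\simeq\mathcal H^{2d_x}(\mathcal F)_x\,[-2n]\,(d_x-n).$$

These results fall short of a major advance on [Ng]. The method is his, and outside type $A$ admissible pairs reach only a restricted family of orbits. Some restriction is unavoidable, as Proposition 3.5 shows. Theorem 2 also fails for sheaves outside the Springer correspondence: for $\mathrm{SL}_2$ and $x=0$, the cuspidal sheaf gives a nonzero Gauss sum.

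The proof runs as follows. Section 2 shows that $S\cap\bar{\mathcal O}_x$ is an affine space on which $h$ vanishes. Section 3 divides $\widetilde S=\pi^{-1}(S)$ into cells of dimension $n$. A cell contributes to the cohomology only if its Borel subalgebra contains both $x$ and $y$. Admissibility forces each such cell to lie over $\mathcal O_x$. These Borel subgroups take the place of Ngô's standard tableaux.

## 2. Study of $S$

Unless admissibility is mentioned, we use only the second grading $\mathfrak g=\bigoplus\mathfrak g_j$, a nilpotent element $x\in\mathfrak g_0$, and an element $y\in\mathfrak g_1$ commuting with $x$.

Let $P=LN$ be the parabolic subgroup with $\operatorname{Lie}L=\mathfrak g_0$ and $\operatorname{Lie}N=\mathfrak n$. Let $\gamma$ be the cocharacter of the adjoint group acting by $t^{-j}$ on $\mathfrak g_j$. It contracts $S$ to $x$ as $t\to0$. Write $d^L_x=\frac12(\dim\mathfrak g_0^x-r)$. This number vanishes exactly when $x$ is regular in $\mathfrak g_0$.

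**Lemma 2.1.** *The group $N$ preserves $S$ and the function $h$.*

*Proof.* It suffices to consider a root element $u_\alpha(t)\in N$. For $v\in\mathfrak n$ we have
$$\operatorname{Ad}u_\alpha(t)(x+v)\equiv x+v+t[e_\alpha,x]\pmod{\textstyle\bigoplus_{j\le-2}\mathfrak g_j}.$$
The element $y$ is orthogonal to $\mathfrak g_j$ for $j\ne-1$, and $\langle y,[e_\alpha,x]\rangle=\langle[x,y],e_\alpha\rangle=0$. $\square$

**Lemma 2.2.** *Put $S_0=N\cdot x$.*

1. *We have $S\cap\bar{\mathcal O}_x=S_0$.*
2. *The variety $S_0$ is an affine space of dimension $n-d_x+d_x^L$.*
3. *The stabilizer $N_x$ is connected, and $h$ vanishes on $S_0$.*

*Proof.* The orbit $S_0$ is closed because $N$ is unipotent, and its dimension is at least $\dim[\mathfrak n,x]$. Let $Z=S\cap\bar{\mathcal O}_x$, with its reduced structure. Then $S_0\subset Z$, and
$$T_xZ\subset\mathfrak n\cap[\mathfrak g,x]=[\mathfrak n,x].$$
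So $Z$ is smooth at $x$ and coincides with $S_0$ near $x$. Since $\gamma$ preserves $Z$ and contracts it to $x$, every component of $Z$ passes through $x$. Hence $Z=S_0$. An affine variety contracted by $\mathbb G_m$ to a smooth point is an affine space.

The maps $\operatorname{ad}x$ on $\mathfrak g_j$ and $\mathfrak g_{-j}$ are transposes up to sign. Therefore $\dim\mathfrak g^x=\dim\mathfrak g_0^x+2\dim\mathfrak n^x$, and
$$\dim S_0=n-\dim\mathfrak n^x=n-d_x+d_x^L.$$

Finally, $\gamma$ contracts $N_x$ to the identity, so $N_x$ is connected. We have $h(x)=0$, and Lemma 2.1 gives $h=0$ on $S_0$. $\square$

Admissibility is used only through the next lemma.

**Lemma 2.3.** *Suppose that $(x,y)$ is admissible.*

1. *The element $x$ is regular in $\mathfrak g_0$. The unique Borel subgroup of $L$ whose Lie algebra contains $x$ contains $T$.*
2. *Let $B\supset T$ be a Borel subgroup of $G$ whose Lie algebra $\mathfrak b$ contains $x$ and $y$. Then $x+(\mathfrak n\cap\mathfrak b)\subset S_0$.*

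*Proof.* 1. By (A), $\bigoplus_{i\ge0}\mathfrak g_{i,0}$ is the Lie algebra of a Borel subgroup $B_L\supset T$ of $L$. By (B) with $j=0$, the $B_L$-orbit of $x$ is dense in its nilradical. So $x$ is regular.

2. Conditions (A), (B) and (C) give
$$\mathfrak g_{i,j}=(\operatorname{ad}x)^i(\operatorname{ad}y)^j\operatorname{Lie}T\subset\mathfrak b\qquad(i,j\ge0).$$
Two opposite root spaces cannot both lie in $\mathfrak b$. Hence $\mathfrak b$ has no root of bidegree $(i,j)$ with $i\le0$ and $j<0$, and
$$x+(\mathfrak n\cap\mathfrak b)\subset\mathfrak u:=\bigoplus_{i>0}\bigoplus_j\mathfrak g_{i,j}.$$
The space $\mathfrak u$ is the nilradical of the parabolic subalgebra $\mathfrak q=\bigoplus_{i\ge0}\bigoplus_j\mathfrak g_{i,j}$. Condition (B) says that $[\mathfrak q,x]=\mathfrak u$. So the orbit of $x$ under the corresponding parabolic subgroup is dense in $\mathfrak u$, and $\mathfrak u\subset\bar{\mathcal O}_x$. Now apply Lemma 2.2(1). $\square$

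## 3. Study of $\widetilde S$

Put $\widetilde S=\pi^{-1}(S)$ and $\tilde h=h\circ\pi$. By proper base change,
$$K:=\mathrm R\Gamma_c(S,\mathrm R\pi_*\Lambda\otimes h^*\mathcal L_\psi)=\mathrm R\Gamma_c(\widetilde S,\tilde h^*\mathcal L_\psi).$$

Each component $Y$ of the fixed locus $\mathcal B^\gamma$ is identified with the flag variety of $L$ by $B\mapsto B\cap L$. The sets $N\cdot Y$ are the $P$-orbits in $\mathcal B$. The limit map $N\cdot Y\to Y$ is a bundle of affine spaces with fibre $N/(N\cap B)$ over $B$.

We stratify $\widetilde S$ by these orbits, as in [Ng] and [DLP]. Let $\widetilde S_Y$ be the part over $N\cdot Y$, let $f_Y:\widetilde S_Y\to Y$ be the projection, and put $\widetilde S_B=f_Y^{-1}(B)$. We write $\mathfrak b=\operatorname{Lie}B$.

**Lemma 3.1.** *Let $B\in\mathcal B^\gamma$. If $x\notin\mathfrak b$, then $\widetilde S_B$ is empty. Suppose that $x\in\mathfrak b$.*

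1. *The variety $\widetilde S_B$ is an affine bundle over an affine space, and has dimension $n$.*
2. *If $y\in\mathfrak b$, then $\tilde h$ vanishes on $\widetilde S_B$.*
3. *If $y\notin\mathfrak b$, then $\tilde h$ is nonconstant on $\widetilde S_B$ and $\mathrm R\Gamma_c(\widetilde S_B,\tilde h^*\mathcal L_\psi)=0$.*

*Proof.* Since $N$ preserves $S$,
$$\widetilde S_B=N\times^{N\cap B}(S\cap\mathfrak b).$$
The algebra $\mathfrak b$ is graded. So $S\cap\mathfrak b$ is empty if $x\notin\mathfrak b$, and equals $x+(\mathfrak n\cap\mathfrak b)$ otherwise. This proves 1.

By Lemma 2.1, $\tilde h(u,x+v)=\langle y,v\rangle$. Choose a maximal torus of $B\cap L$. The root decomposition shows that the orthogonal of $\mathfrak g_{-1}\cap\mathfrak b$ in $\mathfrak g_1$ is $\mathfrak g_1\cap\mathfrak b$. This proves 2.

If $y\notin\mathfrak b$, then $\tilde h$ is a nonconstant affine function on every fibre of $\widetilde S_B\to N/(N\cap B)$. Since $\mathrm R\Gamma_c(\mathbb G_a,\mathcal L_\psi)=0$, the direct image with compact supports of $\tilde h^*\mathcal L_\psi$ along this map vanishes. This proves 3. $\square$

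Let $\mathfrak B$ be the closed set of $B\in\mathcal B^\gamma$ with $x,y\in\mathfrak b$. It is nonempty: add $\bigoplus_{j>0}\mathfrak g_j$ to a Borel subalgebra of $\mathfrak g_0$ containing $x$.

**Proposition 3.2.** *We have $\mathrm H^i(K)=0$ for $i<2n$, and $\mathrm H^{2n}(K)\neq0$. If $x$ is regular in $\mathfrak g_0$, then $\mathfrak B$ is finite and $K$ is a free module of rank $|\mathfrak B|$, placed in degree $2n$.*

*Proof.* By Lemma 3.1, the complex $\mathrm Rf_{Y!}\tilde h^*\mathcal L_\psi$ is supported on $Y\cap\mathfrak B$. Over that set, $\tilde h$ is zero and $f_Y$ is a composite of two bundles of affine spaces, of total relative dimension $n$. Hence
$$\mathrm R\Gamma_c(\widetilde S_Y,\tilde h^*\mathcal L_\psi)=\mathrm R\Gamma(Y\cap\mathfrak B,\Lambda)[-2n](-n).$$
Filter $\mathcal B$ by closed unions of $P$-orbits. The long exact sequences give the vanishing below degree $2n$. They also show that $\mathrm H^0(Y\cap\mathfrak B,\Lambda)(-n)$ injects into $\mathrm H^{2n}(K)$ when $Y$ is the last component in the filtration that meets $\mathfrak B$.

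If $x$ is regular in $\mathfrak g_0$, each $Y$ has exactly one point $B$ with $x\in\mathfrak b$. Every stratum then has cohomology in degree $2n$ only, and the last assertion follows. $\square$

*End of the proof of Theorem 3.* By Lemma 2.3(1) we have $d_x^L=0$, so $\dim S_0=n-d_x$. Since $S_0$ is closed and $h$ vanishes on it, restriction gives a map
$$\rho_{\mathcal F}:\mathrm H^{2n}_c(S,\mathcal F\otimes h^*\mathcal L_\psi)\longrightarrow\mathrm H^{2n}_c(S_0,\mathcal F).$$

The sheaves $\mathrm R^i\pi_*\Lambda$ are $N$-equivariant and $N_x$ is connected, so they are constant on $S_0$. They vanish there for $i>2d_x$. The same holds for their summands $\mathcal H^i(\mathcal F)$. The target of $\rho_{\mathcal F}$ is therefore naturally
$$\mathrm H_c^{2(n-d_x)}\big(S_0,\mathcal H^{2d_x}(\mathcal F)\big)=\mathcal H^{2d_x}(\mathcal F)_x(d_x-n).$$
By Proposition 3.2, it remains to prove that $\rho_{\mathcal F}$ is bijective. By naturality we may take $\mathcal F=\mathrm R\pi_*\Lambda$. The map is then
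$$\mathrm H_c^{2n}(\widetilde S,\tilde h^*\mathcal L_\psi)\longrightarrow\mathrm H_c^{2n}(\pi^{-1}(S_0),\Lambda).$$

The variety $\widetilde S$ is a finite disjoint union of cells $\widetilde S_B$, each irreducible of dimension $n$. Removing a closed subset of smaller dimension does not change $\mathrm H^{2n}_c$. By Lemma 3.1, the source is thus a direct sum of copies of $\Lambda(-n)$ indexed by $\mathfrak B$. The target is the same sum, indexed by the cells contained in $\pi^{-1}(S_0)$. The map is the identity on each common summand.

These two index sets coincide. If a cell $\widetilde S_B$ lies in $\pi^{-1}(S_0)$, then $\tilde h$ vanishes on it, so $B\in\mathfrak B$ by Lemma 3.1(3). Conversely, let $B\in\mathfrak B$. Lemma 2.3(1) shows that $B\supset T$, and Lemma 2.3(2) gives
$$\pi(\widetilde S_B)=N\cdot\big(x+(\mathfrak n\cap\mathfrak b)\big)\subset S_0.\qquad\square$$

*Proof of Theorem 2.* Apply Theorem 3 to $\mathcal F=\mathcal A_\chi[-\dim\mathcal N]$. Then $\mathcal H^{2d_x}(\mathcal F)_x$ is the stalk of $\mathcal A_\chi$ at $x$ in degree $-\dim\mathcal O_x$. By the support conditions for an intersection complex, it is $\mathcal E_{\chi,x}$ if $x\in\mathcal O_\chi$, and zero otherwise. $\square$

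*Proof of Theorem 1.* By naturality, Theorem 3 identifies $\mathrm H^{2n}(K)$ with $\mathrm H^{2d_x}(\mathcal B_x)$ as a representation of $W$. Every $B\in\mathfrak B$ contains the split torus $T$, so it is defined over $k$. Frobenius therefore acts on $\mathrm H^{2n}(K)=\bigoplus_{\mathfrak B}\bar{\mathbb Q}_\ell(-n)$ by the scalar $q^n$. The Grothendieck trace formula for $\mathrm{Fr}\circ w$ gives the result. $\square$

The proof also extends the parametrization of components of Springer fibres by standard tableaux.

**Corollary 3.3.** *If $(x,y)$ is admissible, the irreducible components of $\mathcal B_x$ are in bijection with the Borel subgroups $B\supset T$ whose Lie algebra contains $x$ and $y$.*

*Proof.* We have $\pi^{-1}(S_0)=N\times^{N_x}\mathcal B_x$, with $N_x$ connected and $\mathcal B_x$ equidimensional. So the components of $\mathcal B_x$ correspond to the $n$-dimensional components of $\pi^{-1}(S_0)$. These are the closures of the cells $\widetilde S_B$ with $B\in\mathfrak B$. $\square$

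Without admissibility, a positivity statement survives.

**Corollary 3.4.** *Let $x$ be regular nilpotent in $\mathfrak g_0$, and let $y\in\mathfrak g_1$ commute with $x$. Then each complex $\mathrm R\Gamma_c(S,\mathcal A_\chi\otimes h^*\mathcal L_\psi)$ is concentrated in degree $2n-\dim\mathcal N$. Their dimensions $m_\chi$ satisfy*
$$\sum_\chi m_\chi\dim V_\chi=|\mathfrak B|.$$

*Proof.* Decompose the complex $K$ of Proposition 3.2 under $W$. $\square$

Finally, a sum of this kind can isolate only an orbit that is regular in a Levi subalgebra.

**Proposition 3.5.** *Let $x\in\mathfrak g_0$ be nilpotent, and let $y\in\mathfrak g_1$ commute with $x$. Suppose that $\mathrm R\Gamma_c(S,\mathcal A_\chi\otimes h^*\mathcal L_\psi)=0$ whenever $x\notin\mathcal O_\chi$. Then $x$ is regular in $\mathfrak g_0$.*

*Proof.* Take $\Lambda=\bar{\mathbb Q}_\ell$. Only the $\chi$ with $\mathcal O_\chi=\mathcal O_x$ contribute to $K$. For these, Lemma 2.2 shows that the restriction of $\mathcal A_\chi[-\dim\mathcal N]$ to $S$ is a constant sheaf on $S_0$, placed in degree $2d_x$. So $K$ is concentrated in degree
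$$2d_x+2\dim S_0=2n+2d_x^L.$$
Since $\mathrm H^{2n}(K)\ne0$ by Proposition 3.2, we obtain $d_x^L=0$. $\square$
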